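# The Belkale–Kumar pullback without transversality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ressayre and Richmond proved that their deformed pullback between the cohomology groups of two flag varieties is a ring homomorphism for the Belkale–Kumar product. Earlier proofs rest either on Kleiman's transversality theorem or on Kostant's harmonic forms. We give a short proof that uses neither, and no geometric invariant theory. A differential form of large weight vanishes on a Schubert cell for trivial reasons. The transpose of this statement, in a finite-dimensional space of invariant forms, says that the Schubert class has a representative of large weight. The theorem follows, together with the existence of the Belkale–Kumar product itself.

## 1. The theorem

Let $\tilde G\subseteq G$ be connected complex reductive groups, and let $\lambda$ be any one-parameter subgroup of $\tilde G$. Put
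$$P=\{g\in G:\ \lim_{t\to0}\lambda(t)g\lambda(t)^{-1}\text{ exists}\},\qquad X=G/P,\qquad o=eP .$$
Let $L\subseteq P$ be the centralizer of $\lambda$. Choose a maximal torus $H$ containing the image of $\lambda$, and a Borel subgroup $B$ with $H\subseteq B\subseteq P$. Write $\dot\lambda\in\mathfrak h$ for the derivative of $\lambda$ at $1$. The corresponding objects for $\tilde G$ carry a tilde, and $\phi:\tilde X\to X$ is the natural $\tilde G$-equivariant map.

Let $\Phi$ be the set of roots $\beta$ with $\beta(\dot\lambda)>0$. Let $\alpha_1,\dots,\alpha_r$ be the simple roots that lie in $\Phi$. Choose $x_j\in\mathfrak h$ such that $\alpha_j(x_j)=1$ and every other simple root vanishes on $x_j$. For $w$ in the set $W^P$ of minimal representatives of $W/W_P$, put
$$\Phi_w=\{\beta\in\Phi:\ w\beta>0\},\qquad \chi_w=\sum_{\beta\in\Phi_w}\beta .$$
Let $\sigma_w\in H^*(X,\mathbb Z)$ be the class of $\overline{BwP/P}$. Define integers $d_{uv}^w$ and $d_w^{\tilde w}$ by
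$$\sigma_u\sigma_v=\sum_w d_{uv}^w\,\sigma_w,\qquad \phi^*\sigma_w=\sum_{\tilde w}d_w^{\tilde w}\,\tilde\sigma_{\tilde w}.$$
The Belkale–Kumar product [BK, §6] and the deformed pullback [RR, §3] are
$$\sigma_u\odot_0\sigma_v=\sum_w d_{uv}^w\prod_{j=1}^r\tau_j^{(\chi_w-\chi_u-\chi_v)(x_j)}\,\sigma_w\ \Big|_{\tau_1=\dots=\tau_r=0},\tag{1}$$
$$\phi^\odot\sigma_w=\sum_{\tilde w}d_w^{\tilde w}\,\tau^{\tilde\chi_{\tilde w}(\dot\lambda)-\chi_w(\dot\lambda)}\,\tilde\sigma_{\tilde w}\ \Big|_{\tau=0}=:\sum_{\tilde w}c_w^{\tilde w}\,\tilde\sigma_{\tilde w}.\tag{2}$$

**Theorem.**

(a) *No nonzero term of (1) or (2) has a negative exponent, so both definitions make sense. The product $\odot_0$ is commutative and associative, with unit $1$.*

(b) *The map*
$$\phi^\odot:(H^*(X,\mathbb Z),\odot_0)\longrightarrow(H^*(\tilde X,\mathbb Z),\odot_0)$$
*is a homomorphism of graded rings. If $c_w^{\tilde w}\ne0$, then $c_w^{\tilde w}=d_w^{\tilde w}$.*

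Part (b) is the main theorem of Ressayre and Richmond [RR, Theorem 1.1]. The difficulty lies in part (a), which comes from [BK, Proposition 17] and [RR, Proposition 2.3]. We prove both parts and use no result of either paper.

## 2. Earlier proofs and what is new

I know of three earlier approaches.

**Transversality and invariant theory.** The proof in [RR] follows [BK]. Kleiman's theorem [Kl] turns a nonzero coefficient into a transverse intersection of general translates. An intersection point is moved to $o$. The determinant of the resulting map of tangent spaces is then viewed as an invariant section of a line bundle, and the Hilbert–Mumford criterion gives the sign of the exponent. The properties of $\odot_0$ are quoted from [BK].

**Transversality and filtered tangent spaces.** Pechenik and Searles [PS] gave a much easier proof that $\odot_0$ is well defined. Ressayre [R2, §7] constructs the product for Kac–Moody groups from a $P$-stable filtration of the tangent space. Purbhoo [Pu, §2] had earlier proved a vanishing criterion of this kind for branching between full flag varieties. These arguments adapt to the theorem above, and I regard them as the simplest route previously available. They avoid invariant theory. They still need Kleiman's theorem, the reduction to $P$-translates at $o$, and a comparison of dimensions along the filtration.

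**Harmonic forms.** The product $\odot_0$ is related to Lie algebra cohomology in [BK, Theorem 43] and [EG]. Ressayre [R1] filters the de Rham complex of $X$ by weight and identifies $\odot_0$ with the associated graded product. He notes that [RR, Theorem 1.1] follows. His key step is that the Schubert basis is adapted to the filtration, and he proves it using Kostant's theory of harmonic forms [Ko].

**What is new.** The new step is the proof of Lemma 2 below. It shows that the key step of the third approach follows by linear duality from an obvious vanishing statement. The form representing $\sigma_w$ is defined by one linear equation, and its weight is read off from that equation.

This removes the main tool of each earlier approach.

- No general translates or transverse intersections occur. The only tangent spaces computed are coordinate subspaces of $T_oX$.
- No Laplacian or Lie algebra cohomology occurs. We do not even need the exterior derivative to preserve the filtration.
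- The product and the pullback are handled at once, by the same form.

The use of a weight filtration on forms, and the deduction of functoriality from it, are taken from [R1]. Weights of forms are also familiar from sub-Riemannian geometry [Gr]. Representing a cycle by an invariant form is a classical device of integral geometry.

## 3. Standard facts

Forms are smooth and complex-valued. The integral of a form over a manifold means the integral of its component of the appropriate degree. Let $B^-$ be the Borel subgroup opposite to $B$, and consider the two cells through $o$
$$C_w=w^{-1}Bw\cdot o,\qquad C^w=w^{-1}B^-w\cdot o .$$
Translation does not change classes, so $\sigma_w$ is the class of $\overline{C_w}$. Besides the root decomposition, we use three textbook facts.

**(S1) Schubert bases** [BGG; Br, §1.3]. The $\sigma_w$ form a basis of $H^*(X,\mathbb Z)$. The coefficient of $\sigma_w$ in a class is the value of that class on the cycle $\overline{C^w}$.

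**(S2) De Rham cohomology** [GH, Chapter 0]. Let $C$ be one of these cells. The integral $\int_C\omega$ converges for every form $\omega$ on $X$. If $\omega$ is closed, this integral is the value of $[\omega]$ on the cycle $\overline C$. In particular it vanishes for exact forms. By Poincaré duality, a closed form $\eta$ represents the class of $\overline C$ if $\int_X\eta\wedge\omega=\int_C\omega$ for one closed form $\omega$ in each cohomology class.

**(S3) Averaging** [CE]. A compact real form $K$ of $G$ adapted to $H$ is connected and satisfies $G=KP$ and $K\cap P\subseteq L$. Averaging a closed form over a compact connected group does not change its class. Hence every class on $X$ has a $K$-invariant closed representative.

## 4. The proof

### The weight of a form

Let $z$ be any one of $\dot\lambda,x_1,\dots,x_r$. Then $\gamma(z)$ is a nonnegative integer for every root $\gamma$ of $P$, and is zero for every root of $L$.

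Let $e_\beta$, for $\beta\in\Phi$, be the coordinate on $T_oX=\mathfrak g/\mathfrak p$ along $\mathfrak g_{-\beta}$. It is an $H$-eigenvector with character $\beta$. The value of a form at $o$ lies in the exterior algebra $E$ on the $e_\beta$ and their conjugates $\bar e_\beta$. Grade this algebra, $E=\bigoplus_k E_k$, by setting
$$\operatorname{weight}(e_\beta)=\beta(z),\qquad \operatorname{weight}(\bar e_\beta)=0 .$$
The elements of top degree have weight $N=\sum_{\beta\in\Phi}\beta(z)$.

A root vector of $\mathfrak p$ with root $\gamma$ sends $e_\beta$ to zero or to a multiple of $e_{\beta+\gamma}$. The groups $P$ and $L$ are connected, and they preserve the span of the $\bar e_\beta$. Therefore
$$P\text{ preserves each }E_{\ge k}:=\bigoplus_{j\ge k}E_j,\qquad L\text{ preserves each }E_k.\tag{3}$$

Define
$$F^k=\{\text{forms }\omega\text{ on }X:\ (g^*\omega)_o\in E_{\ge k}\ \text{ for all }g\in G\}.$$

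**Lemma 1.**

(i) $F^k\wedge F^l\subseteq F^{k+l}$.

(ii) *If $z=\dot\lambda$ for both groups, then $\phi^*F^k\subseteq\tilde F^k$.*

(iii) *A form in $F^k$ restricts to zero on $C^w$ if $k>\chi_w(z)$, and on $C_w$ if $k>N-\chi_w(z)$.*

*Proof.* (i) Weights add under the wedge product.

(ii) The differential of $\phi$ at the base point is complex linear and commutes with $\lambda$. So pullback by it sends $E_k$ into $\tilde E_k$. Now use $g^*\phi^*\omega=\phi^*g^*\omega$ for $g\in\tilde G$.

(iii) The space $T_oC^w$ is spanned by the $\mathfrak g_{-\beta}$ with $\beta\in\Phi_w$. A monomial of $E$ that is nonzero on it contains $e_\beta$ only for $\beta\in\Phi_w$, so its weight is at most $\chi_w(z)$. Thus, if $\omega\in F^k$ and $k>\chi_w(z)$, then $(g^*\omega)_o$ vanishes on $T_oC^w$ for every $g$. Letting $g$ run over $w^{-1}B^-w$ shows that $\omega$ vanishes on every tangent space of $C^w$. The same argument applies to $C_w$, whose tangent space at $o$ is spanned by the $\mathfrak g_{-\beta}$ with $\beta\in\Phi\setminus\Phi_w$. ∎

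### Duality

**Lemma 2.** *The class $\sigma_w$ is represented by a closed form $\eta_w\in F^{\chi_w(z)}$.*

*Proof.* Let $A$ be the space of $K$-invariant forms on $X$. It is stable under $\mathrm d$, and evaluation at $o$ identifies it with the finite-dimensional space $E^{K\cap P}$. Since $K\cap P\subseteq L$, (3) shows that it inherits the weight grading, $A=\bigoplus_k A_k$. Since $G=KP$, (3) also gives $A_k\subseteq F^k$.

The pairing $\int_X\theta\wedge\omega$ is nondegenerate on $A$. Indeed, a nonzero $\theta\in A$ pairs nontrivially with some form $\omega$, and averaging $\omega$ over $K$ does not change the integral. Forms of top degree have weight $N$, so $A_j$ is orthogonal to $A_k$ unless $j+k=N$. Hence $A_j$ and $A_{N-j}$ are dual to each other.

Define $\eta_w\in A$ by
$$\int_X\eta_w\wedge\omega=\int_{C_w}\omega\qquad\text{for all }\omega\in A.\tag{4}$$

For $\omega\in A$ of any fixed degree, Stokes' theorem and (S2) give
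$$\int_X\mathrm d\eta_w\wedge\omega=\pm\int_X\eta_w\wedge\mathrm d\omega=\pm\int_{C_w}\mathrm d\omega=0 .$$
So $\mathrm d\eta_w=0$. By (4), (S2) and (S3), the class of $\eta_w$ is $\sigma_w$.

Finally, let $j<\chi_w(z)$. By Lemma 1(iii), the right side of (4) vanishes on $A_{N-j}$. So the component of $\eta_w$ in the dual space $A_j$ is zero. Thus $\eta_w\in F^{\chi_w(z)}$. ∎

### Proof of the theorem

By (S1) and (S2),
$$d_{uv}^w=\int_{C^w}\eta_u\wedge\eta_v,\qquad d_w^{\tilde w}=\int_{\tilde C^{\tilde w}}\phi^*\eta_w .$$
By Lemma 2 and Lemma 1(i), the first integrand lies in $F^{\chi_u(z)+\chi_v(z)}$. For $z=\dot\lambda$, Lemma 1(ii) puts the second in $\tilde F^{\chi_w(\dot\lambda)}$. Lemma 1(iii) now gives
$$d_{uv}^w\neq0\ \Longrightarrow\ \chi_w(z)\ge\chi_u(z)+\chi_v(z)\qquad(z=\dot\lambda,x_1,\dots,x_r),\tag{5}$$
$$d_w^{\tilde w}\ne0\ \Longrightarrow\ \tilde\chi_{\tilde w}(\dot\lambda)\ge\chi_w(\dot\lambda).\tag{6}$$
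So no negative exponent occurs in (1) or (2).

Write $|w|=\chi_w(\dot\lambda)$ and $|\tilde w|=\tilde\chi_{\tilde w}(\dot\lambda)$. By (2), $c_w^{\tilde w}$ equals $d_w^{\tilde w}$ if $|\tilde w|=|w|$, and is zero otherwise. This proves the last assertion of (b). Also
$$|w|-|u|-|v|=\sum_{j=1}^r\alpha_j(\dot\lambda)\,(\chi_w-\chi_u-\chi_v)(x_j),$$
and every $\alpha_j(\dot\lambda)$ is positive. By (5), the product $\sigma_u\odot_0\sigma_v$ therefore consists exactly of the terms of $\sigma_u\sigma_v$ with $|w|=|u|+|v|$.

Let $M^k\subseteq H^*(X,\mathbb Z)$ be the span of the $\sigma_w$ with $|w|\ge k$. By (5), $M^kM^l\subseteq M^{k+l}$. Sending $\sigma_w$ to its image in $M^{|w|}/M^{|w|+1}$ identifies $(H^*(X,\mathbb Z),\odot_0)$ with the associated graded ring. So $\odot_0$ is commutative and associative. Its unit is $1$, which is the Schubert class with $\Phi_w=\emptyset$. This completes (a).

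The same holds for $\tilde X$. By (6), the ring homomorphism $\phi^*$ sends $M^k$ into $\tilde M^k$. It therefore induces a homomorphism of the associated graded rings. The induced map keeps exactly the terms of $\phi^*\sigma_w$ with $|\tilde w|=|w|$, so it is $\phi^\odot$. Both $\odot_0$ and $\phi^\odot$ respect cohomological degree, because they are obtained by deleting terms from the cup product and from $\phi^*$. This proves (b). ∎

## 5. Remarks

1. Injectivity of $\tilde G\to G$ was never used. The proof applies to any homomorphism of connected complex reductive groups.

2. Lemma 1(iii), Lemma 2 and (S1) show that a complex cohomology class has a closed representative in $F^k$ if and only if it is a combination of the $\sigma_w$ with $\chi_w(z)\ge k$. This is a one-parameter version of the intrinsic description of the filtration in [R1], obtained here without Kostant's forms.

3. The finer inequalities of the tangent-space method follow in the same way. Fix $m$, and give $e_\beta$ weight $1$ if $\beta(\dot\lambda)\ge m$ and weight $0$ otherwise. Statement (3) and both lemmas hold with the same proofs, once $N$ and $\chi_w(z)$ are replaced by the total weights of $\Phi$ and $\Phi_w$. Hence $d_w^{\tilde w}\neq0$ implies
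$$\#\{\beta\in\Phi_w:\beta(\dot\lambda)\ge m\}\le\#\{\beta\in\tilde\Phi_{\tilde w}:\beta(\dot\lambda)\ge m\}.$$

4. Ressayre and Richmond also interpret the condition $c_w^{\tilde w}\ne0$ as Levi-movability. That interpretation is not part of their Theorem 1.1, and it is neither used nor reproved here.
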